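\documentclass[oneside]{article}
\usepackage{amsmath,amsthm,amssymb,amsbsy,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{{\rm b}\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of the Szeg\H{o} Kernel Estimates for\\ Uniformly Finite-Type Domains in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Peterson's growth and cancellation estimates for the Szeg\H{o} kernel of a uniformly finite-type model domain in $\C^2$. The growth estimates come from a weighted $L^2$ estimate for a first-order system in the plane, applied to each dyadic band of frequencies after rescaling. The cancellation estimates then follow on multiplying the kernel by a monomial in $z-w$ and $\bar z-\bar w$. The proof uses no earlier pointwise kernel estimate and no ball-box theorem.
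\end{abstract}

\section{Introduction}

Consider a model domain
$$\Omega=\{(z,z_2)\in\C^2\ :\ \Im(z_2)>P(z)\},$$
where $P:\C\to\R$ is smooth and subharmonic. Following Peterson \cite{Peterson2018}, we call $\Omega$ \emph{uniformly finite-type} (UFT) of order $m\geq2$ if $h=\Delta P$ has the following properties:
\begin{align*}
{\rm (H1)}&\quad \inf_{z\in\C}\ \sup_{|\nu|=1}\ \sum_{j=0}^{m-2}|\nabla_\nu^{j}h(z)|>0,\quad\mbox{where $\nabla_\nu$ is the derivative in the direction $\nu$;}\\
{\rm (H2)}&\quad \|h\|_{C^k(\C)}<\infty\quad\mbox{for every }k\geq0;\\
{\rm (H3)}&\quad \sup_{z\in\C,\ R\geq1}\Big|\int_{1\leq|\eta|\leq R}\frac{h(z+\eta)}{\eta^2}\,dA(\eta)\Big|<\infty .
\end{align*}
The aim of this paper is to give a simpler proof of the main theorem of \cite{Peterson2018}, which describes the Szeg\H{o} kernel of such a domain at all scales.

We use $(z,\Re(z_2))$ as coordinates on $\bO$, so that $\bO$ becomes $\C\times\R$ with Lebesgue measure. Its points are written $\mb z=(z,t)$ and $\mb w=(w,s)$. The relevant vector fields are
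$$Z=\partial_z+iP_z\partial_t,\qquad \bar Z=\partial_{\bar z}-iP_{\bar z}\partial_t,\qquad T=\partial_t .$$
The Szeg\H{o} projection $\mathbb S$ is the orthogonal projection of $L^2(\bO)$ onto the space of $f\in L^2(\bO)$ with $\bar Zf=0$ as a distribution. This is the space of boundary values of the Hardy space \cite[Appendix A]{Peterson2018}, but we shall only need the description in terms of $\bar Z$.

A piecewise smooth path in $\bO$ is \emph{horizontal} if it is tangent to the span of $X=Z+\bar Z$ and $Y=i(Z-\bar Z)$. Its length is measured by declaring $X$ and $Y$ orthonormal. The Carnot-Carath\'eodory distance $d(\mb z,\mb w)$ is the infimum of the lengths of horizontal paths from $\mb z$ to $\mb w$. Its open balls are denoted by $B_d(\mb z,\delta)$, and
$$\Lambda(\mb z,\delta)=\sup\{|a|\ :\ a\in\R,\ (z,t+a)\in B_d(\mb z,\delta)\}.$$
The Schwartz kernel of an operator $\mathbb H$ is $[\mathbb H]$. The symbol $Z^\alpha_{\mb z}$ stands for a word of length $|\alpha|$ in $Z$ and $\bar Z$ acting in $\mb z$, and $(Z^\alpha_{\mb z})^*$ for its formal adjoint.

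\begin{theorem}[Growth/Cancellation Estimates]\label{thm:main}
Let $\Omega$ be a UFT domain. There is a decomposition $\mathbb S=\mathbb N+\mathbb F$, and for all integers $K,K'\geq0$ there are operators $\mathbb N_{K,K'}$ and $\mathbb F_{K,K'}$ with kernels smooth off the diagonal, such that the following statements hold for all $\alpha,\beta$ and all $N,M\geq0$. Here $\delta=d(\mb z,\mb w)>0$, and $C$ depends only on $h$ and the indices.
\begin{enumerate}
\item[(a)] We have $\mathbb N=\bar Z^K\mathbb N_{K,K'}Z^{K'}$ and
\begin{equation}\label{eq:near}
|T^NZ^\alpha_{\mb z}(Z^\beta_{\mb w})^*[\mathbb N_{K,K'}](\mb z,\mb w)|\leq C\,\frac{\delta^{K+K'-|\alpha|-|\beta|}\Lambda(\mb z,\delta)^{-N}}{|B_d(\mb z,\delta)|}\,(1+\Lambda(\mb z,\delta))^{-M}.
\end{equation}
\item[(b)] We have $\mathbb F=\bar Z^K\mathbb F_{K,K'}Z^{K'}$. If $K+K'<\min(|\alpha|,2)+\min(|\beta|,2)+4$, then
\begin{equation}\label{eq:far}
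|T^NZ^\alpha_{\mb z}(Z^\beta_{\mb w})^*[\mathbb F_{K,K'}](\mb z,\mb w)|\leq C\min\bigg(1,\frac{\delta^{K+K'-\min(|\alpha|,2)-\min(|\beta|,2)}\Lambda(\mb z,\delta)^{-N}}{|B_d(\mb z,\delta)|}\bigg).
\end{equation}
\item[(c)] The operators $\mathbb N$ and $\mathbb F$ are bounded and self-adjoint on $L^2(\bO)$. In particular, (a) and (b) hold for $\mathbb N^*$ and $\mathbb F^*$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{Peterson2018}, except that part (a) is stated there only for $K+K'<|\alpha|+|\beta|+4$. Adding (a) and (b) with $K=K'=0$ gives the usual form of the size estimates.

\begin{corollary}[Classical Growth Estimates]
If $|\alpha|,|\beta|\leq2$, $N\geq0$ and $\delta=d(\mb z,\mb w)>0$, then
$$|T^NZ^\alpha_{\mb z}(Z^\beta_{\mb w})^*[\mathbb S](\mb z,\mb w)|\leq C\,\frac{\delta^{-|\alpha|-|\beta|}\Lambda(\mb z,\delta)^{-N}}{|B_d(\mb z,\delta)|}.$$
\end{corollary}

Peterson also gives examples of UFT domains, shows that the restriction $|\alpha|,|\beta|\leq 2$ is sharp, and applies the theorem to Sobolev and H\"older regularity. We do not revisit those results.

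For polynomial $P$, and for bounded pseudoconvex domains of finite type in $\C^2$, estimates of this kind are due to Nagel, Rosay, Stein, and Wainger \cite{NRSW}, whose method is based on rescaling. A partial Fourier transform in $t$ turns $\mathbb S$ into a family of weighted Bergman projections on $\C$, indexed by the frequency $\tau$; see Nagel \cite{Nagel} and Raich \cite{Raich2006}. Christ \cite{Christ} proved pointwise bounds for each member of this family. To return to $\bO$ one must also control derivatives in $\tau$. For polynomial weights, Raich \cite{Raich2012} obtained such control from heat kernels and Duhamel's principle.

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{Peterson2018}. It starts from Christ's bounds for the projection, the Green operator, and the canonical solution operator. It then expresses each required derivative as a sum of products of these operators, and estimates the kernels of the products. Finally it inverts the Fourier transform in seven cases, using a two-sided description of $d$ that rests on \cite{NSW,Peterson2014}.

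We keep the Fourier transform, the frequency cutoff defining $\mathbb N$ and $\mathbb F$, and Peterson's way of normalizing $P$. The remaining steps are replaced by the shorter ones described in Section \ref{sec:outline}. The outside facts that we use are textbook ones, such as the Poincar\'e inequality on a disc and interior estimates for the Laplacian.

\subsection{Definitions and Notation}

We write $U(z,r)$ for the open disc of center $z$ and radius $r$, and put $\jb z=(1+|z|^2)^{1/2}$ and $x_+=\max(x,0)$. The symbol $\nabla^kf$ denotes some partial derivative of order $k$, and $|\nabla^kf|$ is the sum of the moduli of all of them. The inner product $\langle f,g\rangle$ of $L^2(\C)$ is linear in $f$, and for $a\in\R$ we set
$$\|f\|_a=\|\jb z^af\|_{L^2(\C)}.$$
We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The function $\psi(\tau)=\chi(\tau)-\chi(2\tau)$ is then supported in $I=[\frac12,2]$.

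Constants implicit in $\lesssim$ and $\approx$ may depend on $m$, on the quantities in (H1)--(H3), and on orders of differentiation and decay. They never depend on points, scales, or frequencies. Since $Z^*=-\bar Z$, each $(Z^\beta)^*$ is, up to sign, another word of length $|\beta|$. We therefore drop the asterisk from now on.

\section{Outline of the Argument}\label{sec:outline}

The proof rests on three observations.

First, cancellation is a consequence of size. The kernel of $\mathbb N$ is annihilated by $\bar Z_{\mb z}$ and by $Z_{\mb w}$. We may therefore take
$$[\mathbb N_{K,K'}]=\frac{(\bar z-\bar w)^K(z-w)^{K'}}{K!\,K'!}\,[\mathbb N],$$
and similarly for $\mathbb F$. Because $|z-w|\leq d(\mb z,\mb w)$, this reduces the theorem to $K=K'=0$.

Second, each dyadic band of frequencies can be rescaled to the band $\tau\in I$. The rescaled weights $\varphi$ do not form a compact family. However, they satisfy two simple uniform conditions (Proposition \ref{prop:normal}), which suffice to show that the kernel of the band decays rapidly. Summation over the bands needs only upper bounds for $d$, $\Lambda$, and $|B_d|$, and these are elementary.

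Third, the rapid decay can be read off from the system
$$u+D_\tau v=f,\qquad \bar D_\tau u=g,$$
where $\bar D_\tau=\partial_{\bar z}+\tau\varphi_{\bar z}$ and $D_\tau$ is its formal adjoint. When $g=0$, the component $u$ is the projection of $f$ onto the null space of $\bar D_\tau$. The system has first order, so its commutator with a weight is a multiplication operator; this gives decay in $z$. It is also affine in $\tau$, so one resolvent identity gives all derivatives in $\tau$, and hence decay in $t$.

Several of the ingredients are well known. The use of a coercivity inequality of Fefferman--Phong type \cite{Fefferman}, together with commutation with weights in the manner of Agmon \cite{Agmon}, goes back in this subject to Christ \cite{Christ}; see also Dall'Ara \cite{DallAra}. The system above is a mixed formulation in the sense of Brezzi \cite{Brezzi}. Up to sign, the entries of its inverse are Christ's operators, and the entries of our resolvent identity correspond to the four difference-quotient formulas in \cite[Section 6]{Peterson2018}. Recovering a kernel by projecting a radial bump function is Kerzman's device \cite{Kerzman}.

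Sections \ref{sec:normal} and \ref{sec:metrics} contain the rescaling and the geometry. The operators in the theorem are defined in Section \ref{sec:fn}. Section \ref{sec:kernel} treats a single band, and Section \ref{sec:proof} sums over the bands.

\section{Normalization}\label{sec:normal}

For $z\in\C$ and $r>0$, define
\begin{equation}\label{eq:L}
L(z,r)=r^2\sum_{j=0}^{m-2}|\nabla^jh(z)|\min(r,1)^j .
\end{equation}
By (H1) and (H2),
\begin{equation}\label{eq:Lsize}
r^m\lesssim L(z,r)\lesssim r^2\quad(r\leq1),\qquad L(z,r)\approx r^2\quad(r\geq1).
\end{equation}
Thus $L(z,\cdot)$ is an increasing bijection of $(0,\infty)$. It is also clear from \eqref{eq:L} that
\begin{equation}\label{eq:Lscale}
\theta^mL(z,r)\leq L(z,\theta r)\leq\theta^2L(z,r),\qquad 0<\theta\leq1 .
\end{equation}

The two results of this section are variants of facts from \cite[Sections 3 and 4]{Peterson2018}. We prove both directly.

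\begin{lemma}\label{lem:L}
For all $z\in\C$ and $r>0$,
$$\int_{U(z,r)}h\,dA\ \approx\ r^2\sup_{U(z,r)}h\ \approx\ L(z,r).$$
Moreover, $L(z,r)\approx L(w,r)$ whenever $|z-w|\leq r$.
\end{lemma}

\begin{proposition}\label{prop:normal}
For each $w\in\C$ and $r>0$ there is an entire function $H$ such that
$$\varphi(\zeta)=\frac{(P-\Re H)(w+r\zeta)}{L(w,r)}$$
has the following properties.
\begin{enumerate}
\item[(a)] For every $k\geq1$, we have $|\nabla^k\varphi(\zeta)|\lesssim(1+r)^{(k-2)_+}\jb\zeta^m$.
\item[(b)] Let $R\geq1$ and $\rho=R^{1-2/m}$. If $U=U(\zeta_0,\rho)$ with $|\zeta_0|\leq R$, then
$$\int_U\Delta\varphi\,dA\ \gtrsim\ 1+\rho^2\sup_U\Delta\varphi .$$
\end{enumerate}
\end{proposition}

\subsection{Proof of Lemma \ref{lem:L}}

Let $r\leq1$, and let $p$ be the Taylor polynomial of $h$ at $z$ of degree $m-2$. All norms on the space of polynomials of degree at most $m-2$ are equivalent. Applied to $p(z+r\,\cdot)$, this shows that the mean and the supremum of $|p|$ over $U(z,r)$ are both comparable to $r^{-2}L(z,r)$. On that disc, \eqref{eq:Lsize} gives
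$$|h-p|\lesssim r^{m-1}\lesssim r\cdot r^{-2}L(z,r).$$
Since $h\geq0$, the first assertion follows for $r\leq r_0$, where $r_0$ is a small constant.

If $r\geq r_0$, then $U(z,r)$ contains at least a fixed multiple of $r^2$ disjoint discs of radius $r_0$. The integral of $h$ over each of them is $\gtrsim1$. As $h$ is bounded, all three quantities are comparable to $r^2$.

The last assertion follows from the first, the inclusion $U(z,r)\subset U(w,2r)$, \eqref{eq:Lscale}, and symmetry. \qed

\subsection{Proof of Proposition \ref{prop:normal}}

We first construct a real function $Q$ with
\begin{equation}\label{eq:Q}
\Delta Q=h,\qquad \sup_{\C}|\nabla^kQ|\lesssim1\quad\mbox{for every }k\geq2 .
\end{equation}
This is the only use of (H3). For $R\geq2$ let $Q_R=\frac1{2\pi}\log|\cdot|*(h\mathbf 1_{U(0,R)})$. When $|z|\leq R/2$ we have $\Delta Q_R(z)=h(z)$ and
$$\partial_z^2Q_R(z)=-\frac1{4\pi}\,{\rm p.v.}\!\int_{|z+\eta|<R}\frac{h(z+\eta)}{\eta^2}\,dA(\eta).$$
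The region $|\eta|<1$ contributes $O(\|h\|_{C^1})$, and the region $1\leq|\eta|\leq R/2$ is controlled by (H3). The remaining region has area at most $\pi R^2$, and there the integrand is $O(R^{-2})$. Hence $|\nabla^2Q_R|\lesssim1$ on $U(0,R/2)$.

Subtract from each $Q_R$ its affine Taylor polynomial at $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly as $R\to\infty$. The limit $Q$ satisfies $\Delta Q=h$, so it is smooth, and $|\nabla^2Q|\lesssim1$. The other bounds in \eqref{eq:Q} follow inductively from (H2) and the interior estimate $|\nabla g(z)|\lesssim\sup_{U(z,1)}(|g|+|\Delta g|)$, applied to $g=\nabla^kQ$.

Since $P-Q$ is harmonic, we can choose $H$ so that $P-\Re H$ is $Q$ minus any prescribed real harmonic polynomial.

If $r\geq1$, we subtract the affine Taylor polynomial of $Q$ at $w$. Then $\nabla\varphi(0)=0$, and $|\nabla^k\varphi|\lesssim r^k/L(w,r)\approx r^{k-2}$ for $k\geq2$. This gives (a).

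If $r<1$, we subtract $2\Re\sum_{j=1}^m\partial_z^jQ(w)(z-w)^j/j!$. Then $\partial_\zeta^k\varphi(0)=\partial_{\bar\zeta}^k\varphi(0)=0$ for $1\leq k\leq m$. Each mixed derivative of $\varphi$ at $0$ of order $k\leq m$ is $O(r^k|\nabla^{k-2}h(w)|/L(w,r))=O(1)$. For $k>m$ we have $|\nabla^k\varphi|\lesssim r^k/L(w,r)\lesssim1$ on all of $\C$. Taylor's theorem now gives (a).

For (b), put $z_0=w+r\zeta_0$. Since $\Delta\varphi(\zeta)=r^2h(w+r\zeta)/L(w,r)$, Lemma \ref{lem:L} shows that
$$\int_U\Delta\varphi\,dA\approx\rho^2\sup_U\Delta\varphi\approx\frac{L(z_0,r\rho)}{L(w,r)}.$$
Because $(\rho/R)^m=R^{-2}$, the same lemma and \eqref{eq:Lscale} give
$$L(z_0,r\rho)\geq R^{-2}L(z_0,rR)\approx R^{-2}L(w,rR)\geq L(w,r).$$
This proves (b). \qed

\subsection{Changes of Variables}

Given $\mb w=(w,s)$ and $r>0$, take $H$ and $\varphi$ from Proposition \ref{prop:normal} and define
$$(\zeta,\sigma)=\Phi(z,t)=\bigg(\frac{z-w}{r},\ \frac{t-s+\Im(H(z)-H(w))}{L(w,r)}\bigg).$$
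This is a diffeomorphism of $\C\times\R$ with $\Phi(\mb w)=\mb 0$ and constant Jacobian $r^{-2}L(w,r)^{-1}$. The identity $\bar Z(t+\Im H)=-i(P-\Re H)_{\bar z}$ shows that in the new coordinates
\begin{equation}\label{eq:fields}
r\bar Z=\partial_{\bar\zeta}-i\varphi_{\bar\zeta}\partial_\sigma,\qquad rZ=\partial_\zeta+i\varphi_\zeta\partial_\sigma,\qquad L(w,r)\,T=\partial_\sigma .
\end{equation}
Thus $\Phi$ carries $\bO$ to the model with $\varphi$ in place of $P$. It preserves horizontal paths and divides their lengths by $r$. It also conjugates $\mathbb S$ to the Szeg\H{o} projection $\mathbb S^\varphi$ of the new model.

\section{Metrics}\label{sec:metrics}

With $z=x+iy$ we have $X=\partial_x+P_y\partial_t$ and $Y=\partial_y-P_x\partial_t$. A horizontal path is therefore a lift of a plane path according to the rule $dt=P_y\,dx-P_x\,dy$, and its length is the Euclidean length of that plane path. In particular,
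\begin{equation}\label{eq:proj}
|z-w|\leq d(\mb z,\mb w),
\end{equation}
and $d$ is bounded below on compact sets that miss the diagonal. The next lemma contains all of the other geometry that we need. The use of Green's theorem in its proof follows \cite{Peterson2014}.

\begin{lemma}\label{lem:metric}
Let $\mb w\in\bO$ and $r>0$, and let $\Phi$ be the associated change of variables.
\begin{enumerate}
\item[(a)] $\Lambda(\mb w,r)\lesssim L(w,r)$ and $|B_d(\mb w,r)|\lesssim r^2L(w,r)$.
\item[(b)] If $\Phi(\mb z)=(\zeta,\sigma)$, then $1+d(\mb z,\mb w)/r\lesssim(1+|\zeta|+|\sigma|)^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinates $(\zeta,\sigma)$. Since $|\nabla\varphi|\lesssim1$ on the unit disc, a horizontal path of length less than $1$ that starts at $\mb 0$ stays in a box $\{|\zeta|<1,\ |\sigma|\leq C\}$. This proves (a).

For (b), first lift the segment from $\zeta$ to $0$. The lift has length $|\zeta|$ and joins $(\zeta,\sigma)$ to a point $(0,\sigma')$ with $|\sigma'|\lesssim|\sigma|+\jb\zeta^{m+1}$. Next consider the loop that runs from $0$ to $\rho\in[0,1]$, goes once around the circle of radius $\rho$, and returns to $0$. Its length is at most $2+2\pi$. By Green's theorem, its lift changes the last coordinate by $\pm\int_{U(0,\rho)}\Delta\varphi\,dA$, according to the orientation. By continuity and Proposition \ref{prop:normal}(b) with $R=1$, these changes take every value in a fixed interval $[-c,c]$. Hence $O(1+|\sigma'|)$ such loops lead from $(0,\sigma')$ to $\mb 0$.
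\end{proof}

\section{Definition of $\mathbb F_{K,K'}$ and $\mathbb N_{K,K'}$}\label{sec:fn}

Let $\hat f(z,\tau)=\int e^{-i\tau t}f(z,t)\,dt$. For a bounded function $b$, let $b(-iT)$ be the operator that multiplies $\hat f$ by $b(\tau)$. These operators commute with $\mathbb S$, because the null space of $\bar Z$ is invariant under translations in $t$. Set
$$\bar D_\tau=\partial_{\bar z}+\tau P_{\bar z}=e^{-\tau P}\partial_{\bar z}\,e^{\tau P},\qquad D_\tau=-\partial_z+\tau P_z .$$
Testing against a countable dense set of test functions of $z$ shows that, for $f\in L^2(\bO)$,
\begin{equation}\label{eq:fiber}
\bar Zf=0\quad\Longleftrightarrow\quad \bar D_\tau\hat f(\cdot,\tau)=0\ \mbox{ for almost every }\tau .
\end{equation}

Suppose that $\tau<0$, $u\in L^2(\C)$, and $\bar D_\tau u=0$. Then $e^{\tau P}u$ is entire, so $\log|u|$ is subharmonic. Hence $|u|^2$ is subharmonic and integrable, and the sub-mean value inequality on large discs forces $u=0$. The range of $\mathbb S$ therefore contains only positive frequencies. We define
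$$\mathbb F=\chi(-iT)\,\mathbb S,\qquad \mathbb N=\mathbb S-\mathbb F,\qquad \mathbb S_j=\psi(-i2^{-j}T)\,\mathbb S\quad(j\in\mathbb Z).$$
These operators are bounded and self-adjoint, which proves Theorem \ref{thm:main}(c). By Plancherel's theorem,
\begin{equation}\label{eq:LP}
\mathbb N=\sum_{j\geq1}\mathbb S_j,\qquad \mathbb F=\sum_{j\leq0}\mathbb S_j
\end{equation}
in the strong operator topology.

For $\mathbb H\in\{\mathbb N,\mathbb F\}$, let $\mathbb H_{K,K'}$ be the operator whose Schwartz kernel is the distribution
\begin{equation}\label{eq:HKK}
[\mathbb H_{K,K'}](\mb z,\mb w)=\frac{(\bar z-\bar w)^K(z-w)^{K'}}{K!\,K'!}\,[\mathbb H](\mb z,\mb w).
\end{equation}
Expanding the polynomial shows that $\mathbb H_{K,K'}$ maps $C_c^\infty(\bO)$ into $L^2_{\rm loc}(\bO)$.

\begin{lemma}\label{lem:cancel}
For $\mathbb H\in\{\mathbb N,\mathbb F\}$ we have $\mathbb H=\bar Z^K\mathbb H_{K,K'}Z^{K'}$ on $C_c^\infty(\bO)$.
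\end{lemma}

\begin{proof}
The range of $\mathbb H$ lies in that of $\mathbb S$, so $\bar Z\mathbb H=0$. Taking adjoints gives $\mathbb HZ=0$. The transpose of $Z$ is $-Z$, so these identities say that $\bar Z_{\mb z}[\mathbb H]=Z_{\mb w}[\mathbb H]=0$. Likewise, the kernel of $\bar Z^K\mathbb H_{K,K'}Z^{K'}$ is $\bar Z_{\mb z}^K(-Z_{\mb w})^{K'}[\mathbb H_{K,K'}]$. All of the derivatives must fall on the polynomial in \eqref{eq:HKK}, and $\partial_{\bar z}^K(-\partial_w)^{K'}$ sends that polynomial to $1$.
\end{proof}

\section{Kernel Estimates}\label{sec:kernel}

In this section $\varphi$ is one of the functions given by Proposition \ref{prop:normal}, and $r$ is the corresponding scale. We rename the normalized coordinates $(z,t)$, and we form $Z$, $\bar Z$, $D_\tau$, and $\bar D_\tau$ with $\varphi$ in place of $P$. The equivalence \eqref{eq:fiber} remains valid. The parameter $\tau$ always lies in $I=[\frac12,2]$, and $\mathbb P_\tau$ is the orthogonal projection of $L^2(\C)$ onto the null space of $\bar D_\tau$. Our goal is the following estimate.

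\begin{proposition}\label{prop:unit}
The operator $\psi(-iT)\mathbb S^\varphi$ has a smooth kernel $k$. For all $\alpha,\beta,N,M$,
$$|(T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}k)(\mb z,\mb 0)|\lesssim(1+r)^{(|\alpha|-2)_++(|\beta|-2)_+}(1+|z|+|t|)^{-M}.$$
\end{proposition}

\subsection{Coercivity}

Put $\epsilon=1/m$.

\begin{lemma}\label{lem:coercive}
If $v\in C_c^\infty(\C)$, then $\|v\|_{\epsilon-1}\lesssim\|D_\tau v\|_0$.
\end{lemma}

\begin{proof}
Since $[\bar D_\tau,D_\tau]=\frac\tau2\Delta\varphi$, integration by parts gives
$$\|D_\tau v\|_0^2=\|\bar D_\tau v\|_0^2+\frac\tau2\int|v|^2\Delta\varphi\,dA .$$
Let $f=|v|$. The identity $\partial_{\bar z}|v|^2=\bar v\,\bar D_\tau v-v\,\overline{D_\tau v}$ shows that $|\nabla f|\lesssim|\bar D_\tau v|+|D_\tau v|$ almost everywhere. Hence
\begin{equation}\label{eq:energy}
\int\big(|\nabla f|^2+f^2\Delta\varphi\big)\,dA\lesssim\|D_\tau v\|_0^2 .
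\end{equation}

Let $R$, $\rho$, and $U$ be as in Proposition \ref{prop:normal}(b), and let $f_U$ be the mean of $f$ over $U$. The Poincar\'e inequality $\int_U|f-f_U|^2\lesssim\rho^2\int_U|\nabla f|^2$ yields
$$f_U^2\int_U\Delta\varphi\ \lesssim\ \int_Uf^2\Delta\varphi+\rho^2\Big(\sup_U\Delta\varphi\Big)\int_U|\nabla f|^2 .$$
By Proposition \ref{prop:normal}(b), it follows that $f_U^2\lesssim\int_U(|\nabla f|^2+f^2\Delta\varphi)$. A second use of the Poincar\'e inequality gives
$$\int_Uf^2\lesssim\rho^2\int_U\big(|\nabla f|^2+f^2\Delta\varphi\big).$$
Cover $U(0,R)$ by such discs with bounded overlap. Since $\rho^2=R^{2-4\epsilon}$, \eqref{eq:energy} gives
$$\int_{U(0,R)}|v|^2\lesssim R^{2-4\epsilon}\|D_\tau v\|_0^2 .$$
To finish, multiply by $R^{2\epsilon-2}$ and sum over $R=1,2,4,\ldots$.
\end{proof}

\subsection{Weighted Estimates and Derivatives in $\tau$}

Let $E$ be the space of functions $f$ such that $\|f\|_a<\infty$ for all $a$. For pairs we write $\|(f,g)\|_a=\|f\|_a+\|g\|_a$. Define, in the sense of distributions,
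$$\mathcal A_\tau(u,v)=(u+D_\tau v,\ \bar D_\tau u).$$

\begin{lemma}\label{lem:system}
For each $(f,g)\in E^2$, the equation $\mathcal A_\tau(u,v)=(f,g)$ has a unique solution $(u,v)=\mathcal G_\tau(f,g)$ in $E^2$. It satisfies
\begin{equation}\label{eq:tame}
\|\mathcal G_\tau(f,g)\|_a\lesssim\|(f,g)\|_{a+2},\qquad a\geq0 .
\end{equation}
If $g=0$, then $u=\mathbb P_\tau f$.
\end{lemma}

\begin{proof}
We use the norms $\mathcal E_a(u,v)=\|u\|_a+\|v\|_{a-1+\epsilon}$, which increase with $a$.

\smallskip
\noindent\textbf{Step 1: Existence in $\mathcal E_0$.}
Let $\mathcal R$ be the closure of $D_\tau C_c^\infty(\C)$ in $L^2(\C)$. This is the orthogonal complement of the null space of $\bar D_\tau$. By Lemma \ref{lem:coercive}, every element of $\mathcal R$ has the form $D_\tau v$ with $\|v\|_{\epsilon-1}\lesssim\|D_\tau v\|_0$. The same lemma shows that
$$D_\tau\phi\mapsto\langle f,D_\tau\phi\rangle-\langle g,\phi\rangle,\qquad \phi\in C_c^\infty(\C),$$
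extends to a conjugate-linear functional on $\mathcal R$ of norm $\lesssim\|f\|_0+\|g\|_{1-\epsilon}$. Let $D_\tau v\in\mathcal R$ represent it, and set $u=f-D_\tau v$. Then $\langle u,D_\tau\phi\rangle=\langle g,\phi\rangle$ for all $\phi$. Hence $\mathcal A_\tau(u,v)=(f,g)$ and
\begin{equation}\label{eq:basic}
\mathcal E_0(u,v)\lesssim\|f\|_0+\|g\|_{1-\epsilon}.
\end{equation}
If $g=0$, then $\bar D_\tau u=0$ and $f-u\in\mathcal R$, so that $u=\mathbb P_\tau f$.

\smallskip
\noindent\textbf{Step 2: An a priori estimate.}
We claim that \eqref{eq:basic} holds whenever $u,v,f,g\in L^2(\C)$ have compact support and $\mathcal A_\tau(u,v)=(f,g)$. In this case $\partial_zv\in L^2$. Mollification therefore gives test functions $v_n$, supported in a fixed compact set, with $v_n\to v$ and $D_\tau v_n\to D_\tau v$ in $L^2$. Thus Lemma \ref{lem:coercive} applies to $v$, and $\langle u,D_\tau v\rangle=\langle g,v\rangle$. It follows that
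$$\|D_\tau v\|_0^2=\langle f,D_\tau v\rangle-\langle g,v\rangle\lesssim\big(\|f\|_0+\|g\|_{1-\epsilon}\big)\|D_\tau v\|_0 .$$
Together with $u=f-D_\tau v$ and Lemma \ref{lem:coercive}, this proves the claim.

\smallskip
\noindent\textbf{Step 3: Decay and uniqueness.}
Let $(f,g)\in E^2$, and let $(u,v)$ be any solution with $\mathcal E_0(u,v)<\infty$. For real $\omega\in C_c^\infty(\C)$,
$$\mathcal A_\tau(\omega u,\omega v)=(\omega f-\omega_zv,\ \omega g+\omega_{\bar z}u).$$
Step 2 therefore gives
\begin{equation}\label{eq:cutoff}
\mathcal E_0(\omega u,\omega v)\lesssim\|\omega f\|_0+\|\omega g\|_{1-\epsilon}+\mathcal E_{1-\epsilon}(\omega_{\bar z}u,\omega_zv).
\end{equation}
Take $\omega=\jb z^a\chi(|z|/R)$ with $a>0$. Then $|\nabla\omega|\lesssim\jb z^{a-1}$ uniformly for $R\geq1$. Letting $R\to\infty$ and using Fatou's lemma, we obtain
$$\mathcal E_a(u,v)\lesssim\|(f,g)\|_{a+1}+\mathcal E_{a-\epsilon}(u,v).$$
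After finitely many iterations the last index is at most $0$. For the solution of Step 1, \eqref{eq:basic} then gives $\mathcal E_a(u,v)\lesssim\|(f,g)\|_{a+1}$. Since $\|(u,v)\|_a\leq\mathcal E_{a+1}(u,v)$, this proves \eqref{eq:tame}.

Finally, suppose that $f=g=0$, and take $\omega=\chi(|z|/R)$. The right side of \eqref{eq:cutoff} is $\lesssim R^{-\epsilon}\mathcal E_0(u,v)$. Letting $R\to\infty$ gives $u=v=0$.
\end{proof}

\begin{corollary}\label{cor:tau}
The operators $\mathbb P_\tau:E\to E$ depend smoothly on $\tau\in I$. For all $a,n\geq0$,
$$\|\partial_\tau^n\mathbb P_\tau f\|_a\lesssim\|f\|_{a+2+n(m+2)} .$$
\end{corollary}

\begin{proof}
We have $\mathcal A_\tau=\mathcal A_{\tau'}+(\tau-\tau')\mathcal B$, where $\mathcal B(u,v)=(\varphi_zv,\varphi_{\bar z}u)$. Proposition \ref{prop:normal}(a) gives $\|\mathcal B(u,v)\|_a\lesssim\|(u,v)\|_{a+m}$. By the uniqueness in Lemma \ref{lem:system},
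$$\mathcal G_\tau-\mathcal G_{\tau'}=-(\tau-\tau')\,\mathcal G_\tau\mathcal B\,\mathcal G_{\tau'}\quad\mbox{on }E^2 .$$
Combined with \eqref{eq:tame}, this shows first that $\mathcal G_\tau$ is Lipschitz in $\tau$, and then that it is differentiable with derivative $-\mathcal G_\tau\mathcal B\mathcal G_\tau$. The product rule and induction give
$$\partial_\tau^n\mathcal G_\tau=(-1)^nn!\,(\mathcal G_\tau\mathcal B)^n\mathcal G_\tau .$$
Each limit here exists in the operator norm from $\|\cdot\|_b$ to $\|\cdot\|_a$, provided that $b$ is large in terms of $a$ and $n$. The result follows from \eqref{eq:tame}, because $\mathbb P_\tau f$ is the first component of $\mathcal G_\tau(f,0)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unit}}

Choose a real radial function $\eta\in C_c^\infty(U(0,1))$ with integral $1$. For $0<\rho\leq1$, put $\eta_\rho=\rho^{-2}\eta(\cdot/\rho)$ and
$$e_{\tau,z}(\xi)=e^{\tau(\varphi(\xi)-\varphi(z))}\eta_\rho(\xi-z).$$
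If $\bar D_\tau u=0$, then $e^{\tau\varphi}u$ is entire, and the mean value property gives $u(z)=\langle u,e_{\tau,z}\rangle$. Hence $\mathbb P_\tau f(z)=\langle f,\mathbb P_\tau e_{\tau,z}\rangle$ for $f\in L^2(\C)$. For every choice of $\rho$, we conclude that
$$[\mathbb P_\tau](z,w)=\overline{(\mathbb P_\tau e_{\tau,z})(w)}=\langle\mathbb P_\tau e_{\tau,w},e_{\tau,z}\rangle .$$
By Corollary \ref{cor:tau}, this is a smooth function of $(\tau,z,w)$.

The contractions $\mathbb P_\tau$ are strongly continuous on $L^2(\C)$, since $E$ is dense. Thus $\hat f(\cdot,\tau)\mapsto\mathbf 1_I(\tau)\mathbb P_\tau\hat f(\cdot,\tau)$ defines an orthogonal projection on $L^2(\C\times\R)$. By \eqref{eq:fiber} it has the same range as $\mathbf 1_I(-iT)\mathbb S^\varphi$, so the two coincide. It follows that $\psi(-iT)\mathbb S^\varphi$ has the smooth kernel
$$k(\mb z,\mb w)=\frac1{2\pi}\int e^{i\tau(t-s)}\psi(\tau)\,\langle\mathbb P_\tau e_{\tau,w},e_{\tau,z}\rangle\,d\tau .$$
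Differentiating under the integral sign, with $\rho$ held fixed, gives
\begin{equation}\label{eq:kder}
T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}k=\frac1{2\pi}\int e^{i\tau(t-s)}(i\tau)^N\psi(\tau)\,\langle\mathbb P_\tau e^\beta_{\tau,w},e^\alpha_{\tau,z}\rangle\,d\tau .
\end{equation}
Here $e^\alpha_{\tau,z}$ is obtained from $e_{\tau,z}$ by applying $|\alpha|$ operators of the form $\partial_z\pm\tau\varphi_z(z)$ or $\partial_{\bar z}\pm\tau\varphi_{\bar z}(z)$ in the variable $z$, and $e^\beta_{\tau,w}$ is formed in the same way. By the product rule, $\partial_\tau^ne^\alpha_{\tau,z}(\xi)$ is a linear combination, with universal coefficients, of terms
$$\tau^p\,(\varphi(\xi)-\varphi(z))^q\,e^{\tau(\varphi(\xi)-\varphi(z))}\,(\nabla^{k_0}\eta_\rho)(\xi-z)\prod_{i=1}^l\nabla^{k_i}\varphi(z),$$
where $k_1,\ldots,k_l\geq1$ and $k_0+\cdots+k_l\leq|\alpha|$.

Now fix $z$, set $\mb w=\mb 0$, and choose $\rho=\jb z^{-m}$. By Proposition \ref{prop:normal}(a), $\varphi$ varies by $O(1)$ on each of the discs $U(z,\rho)$ and $U(0,\rho)$. We also have $\|\nabla^{k_0}\eta_\rho\|_0\lesssim\rho^{-1-k_0}$ and $\sum_{i\geq1}(k_i-2)_+\leq(|\alpha|-2)_+$. Proposition \ref{prop:normal}(a) therefore gives, for all $a,b,n\geq0$,
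\begin{align*}
\|\partial_\tau^ne^\alpha_{\tau,z}\|_{-a}&\lesssim(1+r)^{(|\alpha|-2)_+}\jb z^{m(|\alpha|+1)-a},\\
\|\partial_\tau^ne^\beta_{\tau,0}\|_{b}&\lesssim(1+r)^{(|\beta|-2)_+}\jb z^{m(|\beta|+1)} .
\end{align*}
We combine these bounds with Corollary \ref{cor:tau} and the inequality $|\langle f,g\rangle|\leq\|f\|_a\|g\|_{-a}$, taking $a=M+m(|\alpha|+|\beta|+2)$. The result is
$$\big|\partial_\tau^n\langle\mathbb P_\tau e^\beta_{\tau,0},e^\alpha_{\tau,z}\rangle\big|\lesssim(1+r)^{(|\alpha|-2)_++(|\beta|-2)_+}\jb z^{-M}$$
for all $n$ and $M$. Integration by parts in \eqref{eq:kder} supplies the decay in $t$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (c) and the two factorizations were proved in Section \ref{sec:fn}. It remains to prove smoothness off the diagonal and the estimates \eqref{eq:near} and \eqref{eq:far}.

Fix $\mb z,\mb w\in\bO$ and put $\delta=d(\mb z,\mb w)$. For $j\in\mathbb Z$, define $r_j$ by $L(w,r_j)=2^{-j}$, and let $\Phi$, $\varphi$, and $k$ be the objects associated with $\mb w$ and $r_j$. By \eqref{eq:fields}, $\Phi$ conjugates $\mathbb S_j$ to $\psi(-iT)\mathbb S^\varphi$. Thus $[\mathbb S_j]$ is the smooth function $r_j^{-2}L(w,r_j)^{-1}k(\Phi(\cdot),\Phi(\cdot))$. Proposition \ref{prop:unit} and Lemma \ref{lem:metric}(b) now give, for every $M'$,
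\begin{equation}\label{eq:dyadic}
|T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}[\mathbb S_j](\mb z,\mb w)|\lesssim\frac{(1+r_j)^{(|\alpha|-2)_++(|\beta|-2)_+}}{r_j^{2+|\alpha|+|\beta|}\,L(w,r_j)^{N+1}}\Big(1+\frac\delta{r_j}\Big)^{-M'} .
\end{equation}
For $\delta>0$, Lemma \ref{lem:L}, \eqref{eq:proj}, Lemma \ref{lem:metric}(a), and \eqref{eq:Lsize} also give
\begin{equation}\label{eq:convert}
\Lambda(\mb z,\delta)\lesssim L(w,\delta)\lesssim\delta^2,\qquad |B_d(\mb z,\delta)|\lesssim\delta^2L(w,\delta)\lesssim\delta^4 .
\end{equation}

\medskip
\noindent\textbf{Estimates for $\mathbb N_{K,K'}$.}
Let $\delta>0$ and $j\geq1$, and put $\theta_j=\delta/r_j$. By \eqref{eq:Lsize} we have $r_j\lesssim1$, so $1+\delta\lesssim1+\theta_j$. By \eqref{eq:Lscale},
$$\theta_{j+1}\geq2^{1/m}\theta_j,\qquad L(w,\delta)\leq(1+\theta_j)^mL(w,r_j).$$
If $M'$ is large enough, the right side of \eqref{eq:dyadic} is therefore at most a constant times
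$$\frac{(1+\delta)^{-2M}}{\delta^{2+|\alpha|+|\beta|}L(w,\delta)^{N+1}}\cdot\frac{\theta_j}{(1+\theta_j)^2}.$$
Since $\theta_j$ grows at least geometrically, the sum of the last factor over $j$ is $O(1)$. Hence
\begin{equation}\label{eq:Nsum}
\sum_{j\geq1}|T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}[\mathbb S_j](\mb z,\mb w)|\lesssim\frac{(1+\delta)^{-2M}}{\delta^{2+|\alpha|+|\beta|}L(w,\delta)^{N+1}} .
\end{equation}
The series converges locally uniformly off the diagonal, because $\theta_j\gtrsim2^{j/m}\delta$. The fields $Z$, $\bar Z$, $T$ span the complexified tangent space, and $T_{\mb w}=-T_{\mb z}$ on these kernels. By \eqref{eq:LP}, $[\mathbb N]$ is thus smooth off the diagonal, and its derivatives obey the bound in \eqref{eq:Nsum}.

Now apply the product rule to \eqref{eq:HKK}. The field $T$ annihilates the polynomial. If $i$ of the fields $Z,\bar Z$ fall on the polynomial, the result is $O(\delta^{K+K'-i})$ by \eqref{eq:proj}, and $i$ fewer fields fall on $[\mathbb N]$. Consequently
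$$|T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}[\mathbb N_{K,K'}](\mb z,\mb w)|\lesssim\frac{\delta^{K+K'-|\alpha|-|\beta|}L(w,\delta)^{-N}}{\delta^2L(w,\delta)}\,(1+\delta)^{-2M}.$$
In view of \eqref{eq:convert}, this proves \eqref{eq:near}.

\medskip
\noindent\textbf{Estimates for $\mathbb F_{K,K'}$.}
For $j\leq0$, \eqref{eq:Lsize} gives $r_j\approx2^{-j/2}$ and $L(w,r_j)\approx r_j^2$. Put
$$q=4+2N+\min(|\alpha|,2)+\min(|\beta|,2),$$
and take $M'=q+1$. The right side of \eqref{eq:dyadic} is then comparable to $r_j(r_j+\delta)^{-q-1}$. The sum over $j\leq0$ converges uniformly, including on the diagonal. Thus $[\mathbb F]$ is smooth everywhere, and
$$|T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}[\mathbb F](\mb z,\mb w)|\lesssim\sum_{j\leq0}\frac{r_j}{(r_j+\delta)^{q+1}}\lesssim(1+\delta)^{-q}.$$
We apply the product rule to \eqref{eq:HKK} as before. Since $i+\min(n-i,2)\geq\min(n,2)$ for $0\leq i\leq n$, we obtain
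$$|T^NZ^\alpha_{\mb z}Z^\beta_{\mb w}[\mathbb F_{K,K'}](\mb z,\mb w)|\lesssim(1+\delta)^{K+K'-q}.$$
Under the hypothesis of (b) the exponent is negative, so the right side is at most $\min(1,\delta^{K+K'-q})$. By \eqref{eq:convert} we have $\delta^{-4-2N}\lesssim\Lambda(\mb z,\delta)^{-N}|B_d(\mb z,\delta)|^{-1}$, and \eqref{eq:far} follows. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
When $K+K'\geq1$, the distribution $[\mathbb N_{K,K'}]$ has no part supported on the diagonal. Indeed, by \eqref{eq:Nsum} the series
$$\sum_{j\geq1}(\bar z-\bar w)^K(z-w)^{K'}[\mathbb S_j](\mb z,\mb w)$$
is dominated by a multiple of $\delta^{K+K'-2}L(w,\delta)^{-1}(1+\delta)^{-2M}$. By Lemmas \ref{lem:L} and \ref{lem:metric}(a), the integral of this function over a shell $2^{i-1}\leq\delta<2^i$, in either variable, is $O(2^{i(K+K')}(1+2^i)^{-2M})$. These bounds are summable over $i\in\mathbb Z$ when $M$ is large. Hence $\mathbb N_{K,K'}$ is given by an absolutely convergent integral, and by Schur's test it is bounded on $L^p(\bO)$ for $1\leq p\leq\infty$.
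\end{remark}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{Brezzi} F. Brezzi, \emph{On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers}, RAIRO Anal. Num\'er. 8 (1974), 129--151.

\bibitem{Christ} M. Christ, \emph{On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991), 193--230.

\bibitem{DallAra} G. M. Dall'Ara, \emph{Pointwise estimates of weighted Bergman kernels in several complex variables}, Adv. Math. 285 (2015), 1706--1740; arXiv:1502.00865.

\bibitem{Fefferman} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) 9 (1983), 129--206.

\bibitem{Kerzman} N. Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. 195 (1972), 149--158.

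\bibitem{Nagel} A. Nagel, \emph{Vector fields and nonisotropic metrics}, in Beijing Lectures in Harmonic Analysis, Ann. of Math. Stud. 112, Princeton University Press, 1986, 241--306.

\bibitem{NRSW} A. Nagel, J.-P. Rosay, E. M. Stein, and S. Wainger, \emph{Estimates for the Bergman and Szeg\H{o} kernels in $\C^2$}, Ann. of Math. (2) 129 (1989), 113--149.

\bibitem{NSW} A. Nagel, E. M. Stein, and S. Wainger, \emph{Balls and metrics defined by vector fields. I. Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{Peterson2014} A. Peterson, \emph{Carnot-Carath\'eodory metrics in unbounded subdomains of $\C^2$}, Arch. Math. 102 (2014), 437--447; arXiv:1312.0904.

\bibitem{Peterson2018} A. Peterson, \emph{Estimates for the Szeg\H{o} projection on uniformly finite-type subdomains of $\C^2$}, Rev. Mat. Iberoam. 34 (2018), 111--193; arXiv:1508.04386.

\bibitem{Raich2006} A. Raich, \emph{One-parameter families of operators in $\C$}, J. Geom. Anal. 16 (2006), 353--374.

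\bibitem{Raich2012} A. Raich, \emph{Heat equations and the weighted $\bar\partial$-problem}, arXiv:0704.2768.

\end{thebibliography}

\end{document}
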